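# Homogeneous completeness without homogenizing formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta, Gesmundo, Ikenmeyer, Jindal and Lysikov proved that the elementary symmetric polynomial in $3\times3$ matrices is $\mathsf{VF}$-complete under homogeneous linear projections. They also proved a border hardness theorem for the parity-alternating elementary symmetric polynomial. We give one short, elementary proof of both main theorems. It needs no input-homogenization, no arity-3 circuit theory, and no tracking of approximation orders. It also shows that $2\times2$ matrices suffice for all of $\overline{\mathsf{VF}}$.

## 1. Statements and prior work

### Definitions

We follow [1] and work over $\mathbb C$. Linear forms are homogeneous, while affine forms may have a constant term. We write $[f]_d$ for the degree-$d$ component of a polynomial or polynomial matrix. Limits are coefficientwise, in a fixed finite set of variables.

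**Reductions.** For forms $p,q$ of degree $d\ge1$, write $p\le q$ if $p$ arises from $q$ by substituting linear forms for variables. Write $p\trianglelefteq q$ if $p$ is a limit of such substitutions. In degree $0$, both relations hold by convention whenever $q\neq0$.

A p-family $f=(f_n)$ has polynomially bounded degree and number of variables. For $H=(H_{r,d})$, write $f\le_{\rm p}H$ if there is a polynomially bounded $r_n$ with $[f_n]_d\le H_{r_n,d}$ for all $n,d$. Define $\trianglelefteq_{\rm p}$ likewise. The relations $\le_{\rm qp}$ and $\trianglelefteq_{\rm qp}$ allow quasipolynomially bounded $r_n$.

**Target families.** Put
$$e_d(A_1,\dots,A_r)=\sum_{i_1<\dots<i_d}A_{i_1}\cdots A_{i_d},\qquad 
C_{r,d}=\sum_{\substack{1\le i_1<\dots<i_d\le r\\ i_j\equiv j\ (\mathrm{mod}\ 2)}}x_{i_1}\cdots x_{i_d}.$$
Let $\mathrm{nce}_{k,r,d}$ be the sum of the entries of $e_d(A_1,\dots,A_r)$, where the $A_i$ are $k\times k$ matrices of distinct variables. These families are nonzero in degree $0$, so **we assume $d\ge1$ throughout**. In a reduction, $r$ can always be increased by setting the extra variables to zero.

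**Classes.** A formula has affine forms at its leaves and binary gates $+,\times$. A *ternary formula* has binary sums and products of exactly three factors. We measure size by the number of leaves, which is within a factor of two of the number of vertices. The following are classes of p-families.

- $\mathsf{VF}$ consists of the families of polynomial formula size.
- $\mathsf{VNP}$ consists of the families obtained from polynomial-size permanents by affine substitution. It contains $\mathsf{VF}$ [6].
- $\mathsf{V3F}$ consists of the families whose components have the following representation, of polynomial total size. A component of odd degree is given by a ternary formula with *linear* leaves. A component $p$ of even degree $d\geq 2$ is given as $\frac1d\sum_i x_i\,\partial p/\partial x_i$, with such a formula for each derivative.
- $\mathsf{VQP}$ consists of the families of quasipolynomial formula size or, equivalently, those whose components have quasipolynomial width ([1, §2], [5]). A form of degree $d$ has *width* at most $w$ if it equals a product $M_1\cdots M_d$ of matrices of linear forms, each with at most $w$ rows and columns, where $M_1$ is a row and $M_d$ is a column.

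An overline on a class means that limits of polynomials of the stated complexity are allowed. The two descriptions of $\mathsf{VQP}$ rest on textbook conversions: formula size $s$ gives width $s^{O(1)}$ for each component, and width $w$ gives formula size at most $(2w)^{\lceil\log_2d\rceil}$. Applied to the components of approximating polynomials, these conversions show that both descriptions also give the same $\overline{\mathsf{VQP}}$.

### The theorems

**Theorem A.** *The family $\mathrm{nce}_3$ is $\mathsf{VF}$-complete: every $f\in\mathsf{VF}$ satisfies $f\le_{\rm p}\mathrm{nce}_3$, and $\mathrm{nce}_{3,r,d}$ has formula size $r^{O(1)}$, uniformly in $d$. Moreover,*
$$\begin{aligned}
\mathsf{VNP}=\mathsf{VF}&\iff \mathrm{per}\le_{\rm p}\mathrm{nce}_3, &
\mathsf{VNP}\subseteq\overline{\mathsf{VF}}&\iff \mathrm{per}\trianglelefteq_{\rm p}\mathrm{nce}_3,\\
\mathsf{VNP}\subseteq\mathsf{VQP}&\iff \mathrm{per}\le_{\rm qp}\mathrm{nce}_3,\qquad &
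\mathsf{VNP}\subseteq\overline{\mathsf{VQP}}&\iff \mathrm{per}\trianglelefteq_{\rm qp}\mathrm{nce}_3.
\end{aligned}$$
*In addition, every $f\in\overline{\mathsf{VF}}$ satisfies $f\trianglelefteq_{\rm p}\mathrm{nce}_2$, and both border equivalences hold for $\mathrm{nce}_2$.*

**Theorem B.** *Every $f\in\overline{\mathsf{V3F}}$ satisfies $f\trianglelefteq_{\rm p}C$, and every $f\in\overline{\mathsf{VQP}}$ satisfies $f\trianglelefteq_{\rm qp}C$. The polynomial $C_{r,d}$ has formula size $r^{O(1)}$, uniformly in $d$. Moreover,*
$$\mathsf{VNP}\subseteq\overline{\mathsf{V3F}}\ \Longrightarrow\ \mathrm{per}\trianglelefteq_{\rm p}C\ \Longrightarrow\ \mathsf{VNP}\subseteq\overline{\mathsf{VF}},$$
$$\mathsf{VNP}\subseteq\overline{\mathsf{VQP}}\iff\mathrm{per}\trianglelefteq_{\rm qp}C.$$

### Prior work and what is new

Apart from the last sentence of Theorem A, these are the two main theorems of [1, §3.1], together with the hardness statements behind them. That last sentence goes further than the $2\times2$ construction of [1], whose polynomial bound covers only the subclass $\overline{\mathsf{V3F}}$. The affine predecessors of these results are due to Ben-Or and Cleve [2] and to Bringmann, Ikenmeyer and Zuiddam [4]. The proof in [1] is the simplest previous one that I know, although I could not search the later literature.

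The main contribution is the following simplification.

| Ingredient of [1] | Replacement |
|---|---|
| Input-homogenization of formulas, followed by a homogeneous version of Ben-Or–Cleve (§§6.1–6.2) | One telescoping product removes all constants at the end (Lemma 3). |
| Brent's theorem and a separate three-case ternary version (§6.3) | One induction serves both theorems (Lemma 2). |
| Tracking powers of $\varepsilon$, and a second limit construction for even degree (§6.4) | We use closed sets and apply one identity twice (Lemmas 1 and 5). |
| Parity-homogenization, $\mathsf{VF}\subseteq\mathsf{V3P}$, and ternary Valiant–Skyum–Berkowitz–Rackoff depth reduction (§6.5 onward) | We cut a matrix product into three pieces (Lemma 6). |

Several ideas are borrowed. Identity (1) is the commutator used in [2], and the choice of gate in Lemma 2 is Brent's idea [3]. The limit in Lemma 1 extends the cubing gadget of [1], which builds on [4]. The telescoping in Lemma 3 is the familiar change of basis between layers of a branching program. All of these steps are proved below.

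## 2. The cost of a polynomial

Fix $k\in\{2,3\}$, and let $V$ be either the space of affine forms or the space of linear forms. For $i\ne j$, put $T_{ij}(f)=I+fE_{ij}$, where $E_{ij}$ is a $k\times k$ matrix unit. A *word of length $r$* is a product of $r$ *letters* $T_{ij}(\ell)$ with $\ell\in V$. Define
$$W_r=\begin{cases}\text{the set of words of length }r,&k=3,\\ \text{the closure of that set},&k=2.\end{cases}$$
Since $I$ is a letter, $W_r\subseteq W_{r+1}$. Concatenation and continuity give $W_rW_s\subseteq W_{r+s}$.

The **cost** $\mu(f)$ is the least $r\ge0$ with $T_{12}(f)\in W_r$, or $\infty$ if there is none. Conjugation by a permutation matrix or a constant invertible diagonal matrix sends letters to letters. Hence $\mu(f)\le r$ implies $T_{ij}(\lambda f)\in W_r$ for all $i\ne j$ and $\lambda\in\mathbb C$. Thus scalars and changes of position are free.

**Lemma 1.** *Elements of $V$ have cost at most $1$. For all polynomials $a,b,c$,*
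$$\mu(a+b)\le\mu(a)+\mu(b),\qquad \mu(abc)\le10\max\{\mu(a),\mu(b),\mu(c)\}.$$

*Proof.* The first claim is immediate, and the sum rule follows from $T_{12}(a)T_{12}(b)=T_{12}(a+b)$.

For $k=3$, the identity
$$T_{13}(a)\,T_{32}(b)\,T_{13}(-a)\,T_{32}(-b)=T_{12}(ab)\tag{1}$$
gives $\mu(ab)\le2\mu(a)+2\mu(b)$. Applying it twice gives $\mu(abc)\le4\mu(a)+4\mu(b)+2\mu(c)$.

For $k=2$, use
$$T_{12}(a)\,T_{21}(c)\,T_{12}(-a)=I+\begin{pmatrix}ac&-a^2c\\ c&-ac\end{pmatrix}.\tag{2}$$
Replace $(a,c)$ by $(a/\varepsilon,-\varepsilon^2c)$. For every $\varepsilon\neq0$, the left side lies in the closed set $W_{2\mu(a)+\mu(c)}$. As $\varepsilon\to0$, the right side tends to $T_{12}(a^2c)$. So $\mu(a^2c)\le2\mu(a)+\mu(c)$. Now $4abc=(a+b)^2c-(a-b)^2c$ again gives $\mu(abc)\le4\mu(a)+4\mu(b)+2\mu(c)$. ∎

**Lemma 2.** *If $f$ has a ternary formula with $s$ leaves, all in $V$, then $\mu(f)\le s^7$.*

*Proof.* We use induction on $s$, the case $s=1$ being clear. Let $s\geq2$. Call a polynomial *small* if it is zero or has such a formula with at most $s/2$ leaves. By induction, small polynomials cost at most $R=(s/2)^7$.

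Choose a deepest gate $v$ with more than $s/2$ leaves below it. Its inputs are small, so its value $g$ costs at most $10R$. Expanding along the path from $v$ to the root gives
$$f=g\,h_1\cdots h_m+b.$$
Here the $h_i$ are the off-path inputs of the product gates above $v$, so $m$ is even. The polynomial $b$ is the output when $v$ is replaced by $0$.

Fewer than $s/2$ leaves lie outside the subtree of $v$. Simplifying by $0+p=p$ and $0\cdot p\cdot q=0$ therefore shows that $b$ is small. If $m>0$, then $h_1$ is small. So is $h_2\cdots h_m$, because an odd number of disjoint subformulas can be multiplied using ternary gates and no new leaves.

Thus $f=g+b$ or $f=g\cdot h_1\cdot(h_2\cdots h_m)+b$. Lemma 1 gives $\mu(f)\le100R+R\le s^7$. ∎

## 3. Proof of Theorem A

In this section $V$ is the space of **affine** forms. We allow constants throughout the computation and remove them from the finished word.

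**Lemma 3.** *Suppose $\mu(f)\le r$. If $k=3$, then $[f]_d\le\mathrm{nce}_{3,r,d}$. If $k=2$, then $[f]_d\trianglelefteq\mathrm{nce}_{2,r,d}$.*

*Proof.* Let $M=X_1\cdots X_r$ be a word. Put $G_0=I$ and $G_i=X_1(0)\cdots X_i(0)$. These constant matrices have determinant $1$. The matrix $G_{i-1}X_iG_i^{-1}$ has affine entries and equals $I$ at the origin. It is therefore $I+A_i$ for a matrix $A_i$ of linear forms. The product telescopes:
$$(I+A_1)\cdots(I+A_r)=M\,M(0)^{-1}.$$
Taking degree-$d$ parts gives
$$e_d(A_1,\dots,A_r)=[M\,M(0)^{-1}]_d.$$
For $M=T_{12}(f)$, the right side is $[T_{12}(f-f(0))]_d=[f]_dE_{12}$. Summing the entries proves the case $k=3$. For $k=2$, take words tending to $T_{12}(f)$ and use that the right side is continuous in $M$. ∎

**Hardness.** Let $f$ have a formula of size at most $s$. Give every product gate a third input $1$. The result is a ternary formula with at most $2s$ leaves, so Lemmas 2 and 3 give
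$$[f]_d\le\mathrm{nce}_{3,(2s)^7,d}\quad\text{and}\quad[f]_d\trianglelefteq\mathrm{nce}_{2,(2s)^7,d}\qquad\text{for all }d.$$
The index $(2s)^7$ depends only on $s$. So if $f$ is merely a limit of polynomials of formula size at most $s$, both relations hold with $\trianglelefteq$. Taking $s$ polynomial or quasipolynomial proves the hardness claims. Since $\mathrm{per}\in\mathsf{VNP}$, it also proves every implication "$\Rightarrow$" in Theorem A.

The converses follow from a routine upper bound, which we prove for $C$ at the same time. A product of matrices $E_{12}$ and $E_{21}$ has a nonzero first row exactly when it starts with $E_{12}$ and alternates. That row is then a unit vector. Hence
$$C_{r,d}=\text{the sum of the first row of }e_d(x_1E_{12},\,x_2E_{21},\,x_3E_{12},\dots),\tag{3}$$
where $e_d$ has $r$ arguments.

**Lemma 4.** *For $H\in\{\mathrm{nce}_3,\mathrm{nce}_2,C\}$, the polynomial $H_{r,d}$ has formula size $r^{O(1)}$, uniformly in $d$.*

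*Proof.* Let the $A_i$ be $k\times k$ matrices of linear forms with $k\le3$, and let $t\in\mathbb C$. Repeatedly halving the product $(I+tA_1)\cdots(I+tA_r)$ gives a formula of size at most $6^{\lceil\log_2r\rceil}$ for each entry. The coefficient of $t^d$ is $e_d(A_1,\dots,A_r)$. By interpolation, it is a linear combination of the products at $t=0,1,\dots,r$. Finally, $H_{r,d}$ is a sum of at most nine entries of such a coefficient. ∎

**Converses.** Affine substitution does not increase formula size, and it commutes with limits. By Lemma 4, $\mathrm{per}_n\le H_{r_n,n}$ therefore implies that $\mathrm{per}_n$ has formula size $r_n^{O(1)}$. With $\trianglelefteq$ in place of $\le$, it is a limit of polynomials of that formula size.

Every family in $\mathsf{VNP}$ arises from polynomial-size permanents by affine substitution. So a reduction from $\mathrm{per}$ to $H$ of type $\le_{\rm p}$, $\trianglelefteq_{\rm p}$, $\le_{\rm qp}$ or $\trianglelefteq_{\rm qp}$ places $\mathsf{VNP}$ inside $\mathsf{VF}$, $\overline{\mathsf{VF}}$, $\mathsf{VQP}$ or $\overline{\mathsf{VQP}}$, respectively. Together with $\mathsf{VF}\subseteq\mathsf{VNP}$, this proves Theorem A. ∎

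## 4. Proof of Theorem B

Section 3 proved the upper bound for $C$ and both implications that start from a reduction to $C$. It remains to prove the two hardness claims. The other implications then follow by taking $f=\mathrm{per}$.

In this section $k=2$ and $V$ is the space of **linear** forms.

**Lemma 5.** *Let $p$ be a form of degree $d$. Then $p\trianglelefteq C_{2r,d}$ in each of the following cases.*

1. *$\mu(p)\le r$.*
2. *$d\ge2$ and $p=\sum_i a_ig_i$, where the $a_i$ are linear forms, the $g_i$ are forms of degree $d-1$, and $\sum_i(\mu(g_i)+2)\le r$.*

*Proof.* By inserting identity letters, we can write any word of length $r$ as
$$M=T_{12}(\ell_1)T_{21}(\ell_2)\cdots T_{12}(\ell_{2r-1})T_{21}(\ell_{2r}).$$
By (3), $[M_{11}+M_{12}]_d=C_{2r,d}(\ell_1,\dots,\ell_{2r})$. By continuity, it suffices to find $M\in W_r$ with $[M_{11}+M_{12}]_d=p$.

In case 1, take $M=T_{12}(p)$. In case 2, take
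$$M=\prod_iT_{12}(a_i)\,T_{21}(g_i)\,T_{12}(-a_i)\in W_r.$$
By (2), the $i$-th factor is $I+N_i$, where $N_i$ has no constant terms and has first row $(a_ig_i,\,-a_i^2g_i)$. These two entries are forms of degrees $d$ and $d+1$. So the first row of a product of two or more $N_i$ contains only terms of degree greater than $d$. Hence $[M_{11}+M_{12}]_d=\sum_ia_ig_i=p$. ∎

**Hardness for $\overline{\mathsf{V3F}}$.** Suppose $f$ has a representation of total size at most $s$, as in the definition of $\mathsf{V3F}$. By Lemma 2, its odd components cost at most $s^7$. Each even component is a sum of at most $s$ terms $(x_i/d)\,g_i$, where $g_i$ is a form of degree $d-1$ and cost at most $s^7$. Lemma 5 gives
$$[f]_d\trianglelefteq C_{2s(s^7+2),\,d}\qquad\text{for all }d.$$
This relation is preserved under limits of $f$, which proves the first hardness claim.

**Lemma 6.** *Let $d\le3^t$ be odd. Let $M_1,\dots,M_d$ be matrices of linear forms, each with at most $w$ rows and columns. Then every entry of $M_1\cdots M_d$ costs at most $(10w^2)^t$.*

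*Proof.* We use induction on $t$. If $d=1$, the cost is at most $1$. Otherwise $d$ is a sum of three odd positive integers, each at most $3^{t-1}$: start from $1+1+1$ and raise the summands in steps of $2$. Cut the product into three blocks $P,Q,S$ of these lengths. Then
$$(PQS)_{ij}=\sum_{u,v}P_{iu}Q_{uv}S_{vj}$$
is a sum of at most $w^2$ triple products. By Lemma 1 and induction, it costs at most $w^2\cdot10\cdot(10w^2)^{t-1}$. ∎

**Hardness for $\overline{\mathsf{VQP}}$.** Let $p=M_1\cdots M_d$ have width at most $w$, and put $R=(10w^2)^{\lceil\log_3d\rceil}$. If $d$ is odd, Lemma 6 gives $\mu(p)\le R$. If $d$ is even, then
$$p=\sum_{i}(M_1)_i\,(M_2\cdots M_d)_i$$
has at most $w$ summands, and each second factor costs at most $R$ by Lemma 6. In both cases Lemma 5 gives
$$p\trianglelefteq C_{2w(R+2),\,d}.$$
The same relation holds for limits of such forms $p$.

For $(f_n)\in\overline{\mathsf{VQP}}$, apply this to each $[f_n]_d$ with $d\le\deg f_n$; the higher components are zero. Here $w$ is quasipolynomially bounded in $n$ and $\log d=O(\log n)$. So $2w(R+2)$ is quasipolynomially bounded, uniformly in $d$. This proves Theorem B. ∎

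## 5. A remark on zero diagonals

This remark is not needed for either theorem. In [1, §6.2], exact hardness is also stated for $3\times3$ matrices with zero diagonal, with the sum of entries replaced by a linear functional $L$ such that $L(E_{ij})\ne0$ for some $i\ne j$. That variant follows too.

Take $k=3$ and linear $V$. Put $\hat f=f-f(0)$ and $\nu(f)=\mu(\hat f)$. The identity $\widehat{ab}=\hat a\hat b+a(0)\hat b+b(0)\hat a$, used in [1], combines with (1) to give $\nu(ab)\le3\nu(a)+3\nu(b)$. So $\nu$ satisfies Lemma 1 for affine leaves, with $21$ in place of $10$.

Since $21^2+1\le2^9$, the proof of Lemma 2 gives $\nu(f)\le(2s)^9$ for formulas of size $s$. Thus $T_{ij}(\hat f/L(E_{ij}))$ is a product of $(2s)^9$ factors $I+A$, where each $A$ is linear with zero diagonal. Taking degree-$d$ parts and applying $L$ gives $[f]_d$.

## References

1. P. Dutta, F. Gesmundo, C. Ikenmeyer, G. Jindal, V. Lysikov. *Homogeneous algebraic complexity theory and algebraic formulas.* ITCS 2024; arXiv, November 2023.
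2. M. Ben-Or, R. Cleve. *Computing algebraic formulas using a constant number of registers.* SIAM J. Comput. 21 (1992).
3. R. P. Brent. *The parallel evaluation of general arithmetic expressions.* J. ACM 21 (1974).
4. K. Bringmann, C. Ikenmeyer, J. Zuiddam. *On algebraic branching programs of small width.* J. ACM 65 (2018).
5. P. Bürgisser. *Completeness and Reduction in Algebraic Complexity Theory.* Springer, 2000.
6. L. G. Valiant. *Completeness classes in algebra.* STOC 1979.
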